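\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}
\calclayout
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\rnp}{\mathbb{R}^{n}_+}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Steady Navier--Stokes flows with irregular data]{A short proof of solvability for the steady Navier--Stokes equations in the half-space with irregular data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diebou proved that the forced stationary Navier--Stokes equations in $\rnp$, $n\geq3$, have a unique small solution in a tent space when the force is small and the Dirichlet data are small in $\dot H^{-1/2,2(n-1)}$. We give a short, self-contained proof, valid for a wider class of forces. It rests on one pointwise inequality: up to a local term, the velocity and the pressure generated by a source are dominated by the Poisson extension of the conical integral of that source. Interior regularity and the persistence of Triebel--Lizorkin regularity follow quickly. For $n\geq6$, persistence requires a restriction on the force, as an example shows.
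\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 3$. The velocity $u$ and the pressure $\pi$ of a steady incompressible flow in the half-space, driven by a force $F$, obey
\begin{equation}\label{NS}\tag{\textbf{NS}}
\begin{cases}
-\Delta u+\nabla\pi+u\cdot\nabla u=F&\text{in }\rnp,\\
\dv u=0&\text{in }\rnp.
\end{cases}
\end{equation}
We are interested in the Dirichlet condition
\begin{equation}\label{bc}
u=f\quad\text{on }\partial\rnp
\end{equation}
when $f$ is merely a distribution.

In bounded domains, the theory of weak solutions goes back to Leray \cite{Le}. Data of negative smoothness are handled there by means of very weak solutions; see \cite{GSS,Kim}, and \cite{BLS} for a class of Lipschitz domains. In the half-space, Kang, Miura and Tsai \cite{KMT} obtained refined bounds on the Green tensor and described the flows produced by small localized forces. Diebou \cite{D} solved \eqref{NS}--\eqref{bc} in weighted tent spaces for small $f$ in the scale invariant space $\dot H^{-1/2,2(n-1)}(\R^{n-1})$. Later Fujii \cite{Fu} used maximal regularity in the normal variable to treat small data in $\dot B^{(n-1)/p-1}_{p,r}$ with $p<2(n-1)$, that is, of smoothness strictly above $-1/2$.

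The purpose of this paper is to simplify the proof of Diebou's theorem. The only proof known to us is the original one. It treats the boundary term through Peetre maximal functions of non-smooth kernels and mean value formulas for the Stokes system. It cuts the Green potentials into eight pieces for the uniform bound and into twelve for the tent space bounds. These pieces are estimated with the kernel bounds of \cite{KMT}, weighted and unweighted mixed-norm inequalities for Riesz potentials, and an embedding theorem for weighted tent spaces.

We cut the potentials once. If $(v,w)$ is the Stokes flow with source $F-\dv H$ and zero boundary values, and $h=x_n|F|+|H|$, we show that
\begin{equation}\label{idea}
W_2v(x)+x_nW_2w(x)\lesssim x_nW_2^*h(x)+P_{x_n}(A_1h)(x').
\end{equation}
Here $W_2$ and $W_2^*$ are $L^2$ averages over Whitney balls, $A_1h$ is the integral of $h$ over cones, and $P_t$ is the Poisson semigroup. For $h=|u|^2$, the first term on the right is at most a multiple of $\|x_nu\|_\infty W_2^*u$, and the second is the harmonic extension of a function in $L^{n-1}(\R^{n-1})$. The bilinear estimate follows at once. The force enters through the same inequality.

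Several ideas are borrowed. The spaces and the fixed point scheme are those of \cite{D}, and the pairing of a weighted uniform norm with a tent norm goes back to Koch and Tataru \cite{KT}. The image formula for the Green tensor is found in \cite{GGV} for $n=3$ and, for the velocity, in \cite{KMT} for all $n$; we verify it below. Splitting an operator on tent spaces into a local part and a positive remainder is a known device, see \cite{AP} and the general theory in \cite{AHLR}. Closest in spirit to \eqref{idea} is the work of Mourgoglou, Poggi and Tolsa \cite{MPT} on scalar elliptic equations, in which sources in tent-type spaces play the role of Lebesgue boundary data. Lemma \ref{lem:ext} is the usual Littlewood--Paley argument behind the harmonic characterization of Triebel--Lizorkin spaces \cite{Tr}. Lemma \ref{lem:emb} uses Hedberg's balancing argument \cite{He}, a form of which also appears in \cite{D}.

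\subsection{Tent spaces and functional setting}
Put $d=n-1$. Points of $\rnp$ are written $x=(x',x_n)$ or $(z,t)$, and $\varGamma(z)=\{y\in\rnp:|y'-z|<y_n\}$. Constants implied by $\lesssim$ and $\approx$ depend only on $n$ and the exponents. For $1\leq q<\infty$ and $0<p<\infty$ set
\[
A_qu(z)=\Big(\int_{\varGamma(z)}|u(y)|^q\,\frac{dy}{y_n^{d}}\Big)^{1/q},\qquad \kappa(p,q)=\frac1q+\frac dp .
\]
Thus $\|A_qu\|_{p}$ is a weighted version of the tent norm of \cite{CMS}. It is denoted by $\|u\|_{T^{p,q}_{s_q}}$ in \cite{D}.

\begin{definition}
The spaces $\X_{p,q}$ and $\Z_{p,q}$ are defined by the finiteness of
\[
\|u\|_{\X_{p,q}}=\|x_n^{\kappa(p,q)}u\|_{\infty}+\|A_qu\|_{p},\qquad
\|\pi\|_{\Z_{p,q}}=\|A_q(x_n\pi)\|_{p}.
\]
We write $\X=\X_{2d,2}$ and $\Z=\Z_{2d,2}$. Note that $\kappa(2d,2)=1$.
\end{definition}

By Fatou's lemma, $\X_{p,q}$ is a Banach space when $p\geq1$. For $x\in\rnp$ let $B_x$ be the open ball of $\R^n$ with center $x$ and radius $x_n/4$, and put
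\[
W_qu(x)=\Big(\fint_{B_x}|u|^q\Big)^{1/q},\qquad W^*_qu(x)=\Big(\fint_{2B_x}|u|^q\Big)^{1/q},
\]
with essential suprema if $q=\infty$. Clearly $W_q\lesssim W_q^*$, and powers of $x_n$ pass through these averages at the cost of a constant. The norm of $L^pL^q$ is taken first in $L^q((0,\infty),dt)$ and then in $L^p(\R^d,dz)$. The following standard lemma is proved in the Appendix.

\begin{lemma}\label{lem:W}
Let $1\leq q<\infty$. Then
\begin{align}
t^{1/q}W_q^*u(z,t)+\|W^*_qu(z,\cdot)\|_{L^q(0,\infty)}&\lesssim A_qu(z),&&(z,t)\in\rnp,\label{W1}\\
\|A_qu\|_p&\lesssim\|W_qu\|_{L^pL^q},&&q<p<\infty.\label{W2}
\end{align}
\end{lemma}

Let $f_j$, $j\in\mathbb Z$, be the Littlewood--Paley pieces of a distribution $f$ on $\R^d$, with spectra in $\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$. For $1<p,q<\infty$,
\[
\|f\|_{\dot F^{-1/q}_{p,q}}=\Big\|\Big(\sum_j2^{-j}|f_j|^q\Big)^{1/q}\Big\|_p,\qquad \dot H^{-1/2,2d}=\dot F^{-1/2}_{2d,2}.
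\]
An element $f$ of this space is identified with $\sum_jf_j$, which converges in $\mathcal S'$.

Let $M$ be the Hardy--Littlewood maximal operator on $\R^d$, and let $N(x)=c_n|x|^{2-n}$ solve $-\Delta N=\delta$ in $\R^n$. Besides elementary inequalities (H\"older, Minkowski, Young, Bernstein), we use three classical facts \cite{FS,St}.
\begin{itemize}
\item[(FS)] $M$ is bounded on $L^p(\R^d)$ and on $L^p(\R^d;\ell^q)$ for $1<p,q<\infty$.
\item[(HLS)] Convolution with $|x|^{\gamma-k}$ is bounded from $L^r(\R^k)$ to $L^q(\R^k)$ if $1<r<q<\infty$ and $\gamma=k/r-k/q$.
\item[(CZ)] The operator $\varphi\mapsto\nabla^2(N*\varphi)$ is bounded on $L^q(\R^n)$ for $1<q<\infty$.
\end{itemize}
Theorem \ref{thm:main} needs (CZ) only for $q=2$, where it is Plancherel's theorem.

\subsection{Main results}
As in \cite{D}, a \emph{solution} of \eqref{NS}--\eqref{bc} is a pair satisfying
\begin{equation}\label{mild}
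u=\mathcal Hf+\mathscr G(F,u\otimes u),\qquad \pi=\mathcal Ef+\Psi(F,u\otimes u),
\end{equation}
where $(\mathcal H,\mathcal E)$ is the Stokes extension \eqref{ext} and $(\mathscr G,\Psi)$ are the Green potentials \eqref{pot}. Lemmas \ref{lem:ext} and \ref{lem:pde} show that the solutions below satisfy \eqref{NS} in the sense of distributions, and specify how they attain \eqref{bc}.

\begin{theorem}\label{thm:main}
Let $n\geq3$, $1\leq\eta<\infty$ and $\frac1\eta+\frac{n-1}\tau=3$. There are $\varepsilon>0$ and $C_0\geq1$ such that, whenever
\[
D:=\|f\|_{\dot H^{-1/2,2(n-1)}}+\|F\|_{\X_{\tau,\eta}}\leq\varepsilon,
\]
problem \eqref{NS}--\eqref{bc} has a solution $(u,\pi)\in\X\times\Z$ with $\|u\|_\X+\|\pi\|_\Z\leq2C_0D$. It is the only solution with $\|u\|_\X\leq2C_0\varepsilon$. In particular, no other solution satisfies $\|u\|_\X+\|\pi\|_\Z\leq2\varepsilon$.
\end{theorem}

This contains the main result of \cite{D} (Theorem 1.2 there, and Theorem 1.1 for $F=0$). The factor $C_0$ is the constant of the linear estimate. It is left implicit in the statement of \cite{D}, and it disappears if the norm of the data is multiplied by $C_0$. We do not need the further assumptions $1<\eta<2$ and $\eta<\tau<2(n-1)$ of \cite{D}, which no pair $(\tau,\eta)$ meets when $n=3$.

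The two companion results of \cite{D} follow from the same estimates.

\begin{theorem}\label{thm:pers}
Let $2<q<p<\infty$, $1\leq\eta_1<\infty$, $\kappa(\tau_1,\eta_1)=2+\kappa(p,q)$ and
\begin{equation}\label{cond}
\frac{\tau_1}{\eta_1p}\leq\frac1q+\frac1n.
\end{equation}
There is $\varepsilon_*\in(0,\varepsilon)$ such that if $D\leq\varepsilon_*$, $f\in\dot F^{-1/q}_{p,q}$ and $F\in\X_{\tau_1,\eta_1}$, then the solution of Theorem \ref{thm:main} satisfies
\[
\|u\|_{\X_{p,q}}+\|\pi\|_{\Z_{p,q}}\lesssim\|f\|_{\dot F^{-1/q}_{p,q}}+\|F\|_{\X_{\tau_1,\eta_1}}.
\]
\end{theorem}

\begin{theorem}\label{thm:reg}
The solution of Theorem \ref{thm:main} satisfies $u\in W^{1,s}_{loc}\cap C^{0,\alpha}_{loc}(\rnp)$ and $\pi\in L^s_{loc}(\rnp)$ for all $1<s<\infty$ and $0<\alpha<1$.
\end{theorem}

\begin{remark}\label{rmk}
Theorem \ref{thm:pers} differs from \cite[Theorem 1.3]{D} in two respects. First, \eqref{cond} is not assumed there. It is no restriction if $F=0$ (take $\eta_1=q$). It is automatic if $n\leq5$, because $d/\tau_1>1+n/p$ then gives $\tau_1/p<4/(p+n)\leq1/p+1/n$. For each $n\geq6$ the statement is false if \eqref{cond} is dropped; see the Appendix. Second, uniqueness is stated there in a small ball of $\X_{p,q}\times\Z_{p,q}$, although the data need not be small in the corresponding norms. We claim only the uniqueness of Theorem \ref{thm:main}, which is also the one invoked in the proof in \cite{D}.
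\end{remark}

\section{Auxiliary results}

In this section we estimate the solution of the linear problem
\begin{equation}\label{S}\tag{\textbf{S}}
-\Delta u+\nabla\pi=F-\dv H,\quad\dv u=0\quad\text{in }\rnp,\qquad u=f\quad\text{on }\partial\rnp,
\end{equation}
where $(\dv H)_j=\sum_k\partial_kH_{jk}$. We take up $f$ first, and then $F$ and $H$.

\subsection{The homogeneous Stokes system}
For $\xi\in\R^d$ put $\zeta=(i\xi,-|\xi|)\in\mathbb C^n$. In terms of the tangential Fourier transform, Odqvist's solution \cite{Od} of \eqref{S} with $F=0$ and $H=0$ is
\begin{equation}\label{ext}
\widehat{\mathcal Hf}(\xi,t)=e^{-t|\xi|}\Big(\hat f+\frac{t}{|\xi|}(\zeta\cdot\hat f)\,\zeta\Big),\qquad
\widehat{\mathcal Ef}(\xi,t)=-2e^{-t|\xi|}\,\zeta\cdot\hat f .
\end{equation}
The Stokes equations follow directly from $\zeta\cdot\zeta=0$. For $f\in\dot F^{-1/q}_{p,q}$ we apply \eqref{ext} to each $f_j$ and sum over $j$.

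\begin{lemma}\label{lem:ext}
Let $1<p,q<\infty$ and $f\in\dot F^{-1/q}_{p,q}$. The series defining $\mathcal Hf$ and $\mathcal Ef$ converge locally uniformly in $\rnp$, we have $\mathcal Hf(\cdot,t)\to f$ in $\mathcal S'$ as $t\to0$, and
\[
\|\mathcal Hf\|_{\X_{p,q}}+\|\mathcal Ef\|_{\Z_{p,q}}\lesssim\|f\|_{\dot F^{-1/q}_{p,q}}.
\]
\end{lemma}

\begin{proof}
Let $f$ have norm one. The symbols of $\mathcal H$ and $t\mathcal E$ have the form $\mu(t\xi)$, where $\mu(\xi)=e^{-|\xi|}(\mu_0+\mu_1(\xi))$, $\mu_0$ is constant, and $\mu_1$ is homogeneous of degree one and smooth off the origin. Fix an even $\chi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ for $\frac12\leq|\xi|\leq2$. Each derivative of $\xi\mapsto\chi(\xi)\mu(\lambda\xi)$ is $O(e^{-2c\lambda})$ for some $c>0$, uniformly in $\lambda>0$. Hence $\mu(t\xi)$ acts on $f_j$ by convolution with a kernel bounded by
\[
Ce^{-2c2^jt}\,2^{jd}(1+2^j|\cdot|)^{-n}.
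\]
Translating this kernel by at most $t$ costs a factor $(1+2^jt)^n$. Therefore
\begin{equation}\label{cone}
U(y',t):=\sum_j\big(|\mathcal Hf_j|+t|\mathcal Ef_j|\big)(y',t)\lesssim\sum_je^{-c2^jt}Mf_j(z)\qquad\text{if }|y'-z|<t.
\end{equation}
Note that $\sum_j(2^jt)^\gamma e^{-c2^jt}\leq C_\gamma$ for every $\gamma>0$. Bernstein's inequality gives $\|f_j\|_\infty\lesssim2^{jd/p}\|f_j\|_p\leq2^{j\kappa(p,q)}$. So the series converge locally uniformly, and $U\lesssim t^{-\kappa(p,q)}$. By \eqref{cone} and H\"older's inequality in $j$,
\[
A_qU(z)^q\lesssim\int_0^\infty\sum_j(2^jt)^{-1/2}e^{-c2^jt}Mf_j(z)^q\,dt=C\sum_j2^{-j}Mf_j(z)^q,
\]
and (FS) gives $\|A_qU\|_p\lesssim1$.

Finally, $\mathcal Hf_j(\cdot,t)\to f_j$ in $L^p$ for each $j$. For $\varphi\in\mathcal S$ we have $|\langle\mathcal Hf_j(\cdot,t),\varphi\rangle|\lesssim2^{j/q}\|(\chi(2^{-j}\cdot)\hat\varphi)^\vee\|_{p'}$, which is summable in $j$. The boundary limit follows by dominated convergence.
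\end{proof}

\subsection{The inhomogeneous Stokes system}
The fundamental solution of the Stokes system in $\R^n$ has the symmetric velocity tensor $E_{ij}=\frac12(\delta_{ij}N-x_i\partial_jN)$ and the pressure $-\partial_jN$. Write $y^*=(y',-y_n)$ and $\sigma_j=1-2\delta_{jn}$. The Green tensor of $\rnp$ and its pressure are
\begin{equation}\label{green}
\begin{aligned}
G_{ij}(x,y)&=E_{ij}(x-y)-\sigma_jE_{ij}(x-y^*)+(x_n\partial_{x_i}-\delta_{in})\phi_j,\\
g_j(x,y)&=-(\partial_jN)(x-y)+\sigma_j(\partial_jN)(x-y^*)+2\partial_{x_n}\phi_j,
\end{aligned}
\end{equation}
where $\phi_j=(\delta_{jn}-y_n\partial_{y_j})[N(x-y^*)]$. Indeed, $(x_n\nabla\phi-\phi e_n,\,2\partial_n\phi)$ solves the homogeneous Stokes system whenever $\phi$ is harmonic, so only the first terms in \eqref{green} produce a source in $\rnp$. Moreover:
\begin{itemize}
\item If $x_n=0$, then $E_{ij}(x-y^*)=\sigma_i\sigma_jE_{ij}(x-y)$ and $\phi_j=2E_{nj}(x-y)$. Hence $G=0$.
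\item If $y_n=0$, then $y^*=y$ and $\phi_j=\delta_{jn}N(x-y)$. Hence $G=0$ and $g=0$.
\end{itemize}
These two observations give all the decay we need.

\begin{lemma}\label{lem:green}
If $x,y\in\rnp$ and $|x-y|\geq x_n/5$, then
\[
\frac{|G|+x_n|g|}{y_n}+|\nabla_yG|+x_n|\nabla_yg|\lesssim\frac{x_n}{|x-y^*|^n}.
\]
\end{lemma}

\begin{proof}
The kernels are smooth on $\{x_n\geq0,\ y_n\geq0,\ x\neq y\}$. By the vanishing just noted, so are $G/(x_ny_n)$ and $g/y_n$. Both sides of the inequality are homogeneous of degree $1-n$ and invariant under horizontal translations, so we may assume $x'=0$ and $|x-y^*|=1$. Since $|x-y^*|\leq|x-y|+2x_n\leq11|x-y|$, the pair $(x,y)$ then lies in a fixed compact subset of that set. There the two quotients and their gradients are bounded.
\end{proof}

The Green potentials are, with summation over $j$ and $k$,
\begin{equation}\label{pot}
\mathscr G_i(F,H)=\int_{\rnp}\big(G_{ij}F_j+\partial_{y_k}G_{ij}H_{jk}\big)\,dy,\qquad
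\Psi(F,H)=\int_{\rnp}\big(g_jF_j+\partial_{y_k}g_jH_{jk}\big)\,dy.
\end{equation}
Near $y=x$, the term $(\partial_j\partial_kN)(x-y)$ of $\partial_{y_k}g_j$ is a distributional derivative and acts as in (CZ). Let $P_t$ denote convolution on $\R^d$ with the Poisson kernel $c\,t(t^2+|z|^2)^{-n/2}$. The next proposition is the main step. Its case $r=q=2$, which is \eqref{idea}, suffices for Theorem \ref{thm:main}.

\begin{proposition}\label{prop:key}
Suppose that $h=x_n|F|+|H|$ is locally bounded in $\rnp$ and that $A_1h\in L^m(\R^d)$ for some $1\leq m<\infty$. Then $v=\mathscr G(F,H)$ and $w=\Psi(F,H)$ are well defined. If $1<r\leq q<\infty$ and $\frac1r\leq\frac1q+\frac1n$, then at every $x=(z,t)\in\rnp$,
\begin{align}
|v|&\lesssim tW_\infty^*h+P_t(A_1h)(z),\label{key1}\\
W_qv+tW_qw&\lesssim t^2W_r^*F+tW_q^*H+P_t(A_1h)(z).\label{key2}
\end{align}
\end{proposition}

\begin{proof}
Fix $x$. By linearity, we may treat separately the parts of $(F,H)$ outside and inside $2B_x$.

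\emph{Data vanishing on $2B_x$.} If $\bar x\in B_x$ and $y\notin2B_x$, then $|\bar x-y|\geq t/4\geq\bar x_n/5$, $\bar x_n\approx t$ and $|\bar x-y^*|\approx|x-y^*|$. By Lemma \ref{lem:green},
\[
\sup_{B_x}\big(|v|+t|w|\big)\lesssim Kh(x):=\int_{\rnp}\frac{t\,h(y)}{|x-y^*|^n}\,dy.
\]
If $|z_1-y'|<y_n$, then $|x-(z_1,0)|\leq2|x-y^*|$. Averaging over such $z_1$ and using Fubini's theorem, we get
\begin{equation}\label{K}
Kh(x)\lesssim\int_{\rnp}\frac{h(y)}{y_n^d}\int_{|z_1-y'|<y_n}\frac{t\,dz_1}{|x-(z_1,0)|^n}\,dy=C\,P_t(A_1h)(z)<\infty.
\end{equation}

\emph{Data supported in $2B_x$.} We must bound the left sides by the terms containing $W^*$. By translation and scaling we may take $x=(0,1)$. For $\bar x\in B_x$ and $y\in2B_x$, the terms of \eqref{green} involving $y^*$ are bounded together with their derivatives. Hence
\[
|G|+|\nabla_yG|+|g|\lesssim|\bar x-y|^{1-n},\qquad\nabla_yg=(\nabla^2N)(\bar x-y)+O(1).
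\]
By Young's inequality, the kernel $|\bar x-y|^{1-n}$ maps $L^s(2B_x)$ to $L^s(B_x)$ for $1\leq s\leq\infty$. If $r<q$, it maps $L^r(2B_x)$ to $L^q(B_x)$ by (HLS), since $n/r-n/q\leq1$. The kernel $\nabla_yg$ maps $L^q(2B_x)$ to $L^q(B_x)$ by (CZ).
\end{proof}

The same splitting shows in what sense the potentials solve \eqref{S} with $f=0$.

\begin{lemma}\label{lem:pde}
In Proposition \ref{prop:key}, the pair $(v,w)$ satisfies the equations in \eqref{S} in the sense of distributions, $\nabla v$ and $w$ belong to $L^s_{loc}(\rnp)$ for all $s<\infty$, and $\|W_1v(\cdot,t)\|_m\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
Subtract from $(v,w)$ the whole-space Stokes potential of $\mathbf 1_{2B_x}F-\dv(\mathbf 1_{2B_x}H)$. On $B_x$ the remainder is an absolutely convergent superposition of solutions of the homogeneous system. It is therefore such a solution itself, and is smooth. This gives the equations and, by (CZ), the local integrability.

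The proof of Proposition \ref{prop:key} with $s=1$ gives $W_1v\lesssim tW_1^*h+Kh\lesssim Kh$. For a compact set $S\subset\rnp$ we have $K(\mathbf 1_Sh)(z,t)\leq C_{S,h}\,t(1+|z|)^{-n}$. Hence, by \eqref{K}, $\limsup_{t\to0}\|Kh(\cdot,t)\|_m\lesssim\|A_1(h-\mathbf 1_Sh)\|_m$. This tends to zero as $S$ exhausts $\rnp$.
\end{proof}

To apply Proposition \ref{prop:key} to a force in $\X_{\tau,\eta}$, we have to change exponents.

\begin{lemma}\label{lem:emb}
Let $1\leq\eta<\infty$, $0<\tau<p<\infty$, $1\leq r\leq q<\infty$ and $r\leq\eta p/\tau$. With $\beta=\kappa(\tau,\eta)-\kappa(p,q)$,
\[
\|x_n^\beta W_r^*F\|_{L^pL^q}\lesssim\|F\|_{\X_{\tau,\eta}}.
\]
\end{lemma}

\begin{proof}
Let $\|F\|_{\X_{\tau,\eta}}=1$, fix $z$, and put $a=A_\eta F(z)$ and $\Phi_s(t)=t^{\kappa(\tau,\eta)}W_s^*F(z,t)$. Then $\Phi_\infty\lesssim1$, so \eqref{W1} gives $\Phi_\eta\lesssim\min(1,t^{d/\tau}a)$. H\"older's inequality gives $\Phi_r\lesssim\Phi_\eta^\theta$ with $\theta=\min(1,\eta/r)$. If $r<\eta p/\tau$, then $\theta>\tau/p$, and
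\begin{equation}\label{hed}
\int_0^\infty(t^\beta W_r^*F)^q\,dt\lesssim\int_0^\infty\frac{\Phi_\eta^{\theta q}}{t^{dq/p}}\,\frac{dt}t
\lesssim\int_0^\infty\frac{\min(1,t^{d/\tau}a)^{\theta q}}{t^{dq/p}}\,\frac{dt}t=Ca^{q\tau/p}.
\end{equation}
Raise this to the power $p/q$ and integrate in $z$.

The endpoint $r=\eta p/\tau$ is needed only for equality in \eqref{cond}. In that case $\theta=\tau/p$ and $\theta q\geq\eta$. The second integral in \eqref{hed} equals $\int_0^\infty(t^{1/\eta}W_\eta^*F)^{\theta q}\frac{dt}t$. By \eqref{W1} it is $\lesssim a^{\theta q-\eta}\int_0^\infty(W_\eta^*F)^\eta dt\lesssim a^{q\tau/p}$, and we conclude as before.
\end{proof}

We can now collect the linear estimates.

\begin{theorem}\label{thm:lin}
Let $2\leq q<p<\infty$, $\kappa=\kappa(p,q)$ and $m=d/\kappa$. Let $1\leq\eta<\infty$, $\kappa(\tau,\eta)=2+\kappa$ and $\frac\tau{\eta p}\leq\frac1q+\frac1n$. Then $u=\mathcal Hf+\mathscr G(F,H)$ and $\pi=\mathcal Ef+\Psi(F,H)$ satisfy
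\[
\|u\|_{\X_{p,q}}+\|\pi\|_{\Z_{p,q}}\lesssim\|f\|_{\dot F^{-1/q}_{p,q}}+\|F\|_{\X_{\tau,\eta}}+\|A_1H\|_m+\|x_nH\|_{\X_{p,q}}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:ext} we may assume $f=0$. Normalize the right side to be $1$. We have $1<m<p$ because $d/p<\kappa<n/2<d$, and $\tau<m$ because $d/\tau\geq1+\kappa$. Thus $r=\min(q,\eta p/\tau)$ is admissible in Proposition \ref{prop:key}. In view of \eqref{W2}, it suffices to bound the right side of \eqref{key1} by $Ct^{-\kappa}$, and to bound that of \eqref{key2} in $L^pL^q$.

For the local terms, the definition of the norms, Lemma \ref{lem:emb} and \eqref{W1} give, in this order,
\[
tW_\infty^*h\lesssim t^{-\kappa},\qquad\|t^2W_r^*F\|_{L^pL^q}\lesssim1,\qquad\|tW_q^*H\|_{L^pL^q}\lesssim1.
\]
Next, Lemma \ref{lem:emb} with $(m,1,1)$ in place of $(p,q,r)$ and \eqref{W2} give $\|A_1(x_nF)\|_m\lesssim1$. So $a=A_1h$ satisfies $\|a\|_m\lesssim1$. By the inequalities of H\"older and Minkowski,
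\[
P_ta(z)\lesssim t^{-d/m}=t^{-\kappa},\qquad
\|P_ta(z)\|_{L^q(dt)}\lesssim\int_{\R^d}\frac{a(z_1)\,dz_1}{|z-z_1|^{d-1/q}}.
\]
The last function is bounded in $L^p$ by (HLS), since $d/m-d/p=1/q$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use Theorem \ref{thm:lin} with $(p,q)=(2d,2)$ and $m=d$. This is allowed, since $\tau\leq d/2$ gives $\tau/(\eta p)\leq1/4$. For $u,v\in\X$ we have $A_1(u\otimes v)\leq A_2u\,A_2v$ and $x_n|u\otimes v|\leq\|u\|_\X|v|$, so
\begin{equation}\label{bil}
\|A_1(u\otimes v)\|_d+\|x_n\,u\otimes v\|_\X\leq2\|u\|_\X\|v\|_\X.
\end{equation}
Put $\mathscr Lu=\mathcal Hf+\mathscr G(F,u\otimes u)$. By Theorem \ref{thm:lin} and \eqref{bil}, there is $C_0\geq1$ with
\begin{align*}
\|\mathscr Lu\|_\X+\|\mathcal Ef+\Psi(F,u\otimes u)\|_\Z&\leq C_0\big(D+\|u\|_\X^2\big),\\
\|\mathscr Lu-\mathscr Lv\|_\X&\leq C_0\big(\|u\|_\X+\|v\|_\X\big)\|u-v\|_\X.
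\end{align*}
Let $\varepsilon=1/(8C_0^2)$. Then $\mathscr L$ maps the closed ball of radius $2C_0\varepsilon$ in $\X$ to itself with Lipschitz constant at most $1/2$. So it has exactly one fixed point $u$ there, and $u$ determines $\pi$ through \eqref{mild}. The first inequality gives $\|u\|_\X+\|\pi\|_\Z\leq C_0D+\frac14\|u\|_\X$, and the stated bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pers}]
Apply Lemma \ref{lem:emb} to $u\in\X_{2d,2}$ with $(dq,q',q')$ in place of $(p,q,r)$, so that $\beta=0$. With \eqref{W2} this gives $\|A_{q'}u\|_{dq}\lesssim\|u\|_\X$. Now $A_1(u\otimes v)\leq A_{q'}u\,A_qv$, and $m=d/\kappa(p,q)$ satisfies $\frac1m=\frac1{dq}+\frac1p$. Therefore
\begin{equation}\label{bil2}
\|A_1(u\otimes v)\|_m+\|x_n\,u\otimes v\|_{\X_{p,q}}\lesssim\|u\|_\X\|v\|_{\X_{p,q}}.
\end{equation}
Let $u$ be the velocity of Theorem \ref{thm:main}, so that $\|u\|_\X\leq2C_0\varepsilon_*$. If $\varepsilon_*$ is small, then Theorem \ref{thm:lin}, \eqref{bil} and \eqref{bil2} show that the affine map $v\mapsto\mathcal Hf+\mathscr G(F,u\otimes v)$ is a contraction both on $\X$ and on $\X\cap\X_{p,q}$. Its only fixed point in $\X$ is $u$, hence $u\in\X_{p,q}$. The estimate for $(u,\pi)$ follows from Theorem \ref{thm:lin} and \eqref{bil2}, after absorbing the term $C\|u\|_\X\|u\|_{\X_{p,q}}$.
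\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
The pair $(\mathcal Hf,\mathcal Ef)$ solves the homogeneous Stokes system, so it is smooth in $\rnp$. Apply Lemma \ref{lem:pde} with $H=u\otimes u$ and $m=d$, and then the embedding $W^{1,s}_{loc}\subset C^{0,1-n/s}_{loc}$ for $s>n$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:W}]
If $y\in2B_{(z,t)}$, then $y\in\varGamma(z)$ and $2y_n/3<t<2y_n$. This and Fubini's theorem give \eqref{W1}. Conversely, $y\in B_{(z,t)}$ whenever $|y'-z|<y_n/8$ and $y_n<t<9y_n/8$. Hence
\[
I(z):=\int_{|y'-z|<y_n/8}|u(y)|^q\,\frac{dy}{y_n^d}\lesssim\int_0^\infty W_qu(z,t)^q\,dt.
\]
For $\varphi\geq0$, the average of $\varphi$ over the ball of center $y'$ and radius $y_n$ is at most $CM\varphi(z)$ for every $z$ with $|y'-z|<y_n/8$. By Fubini's theorem, $\int(A_qu)^q\varphi\lesssim\int I\,M\varphi$. Since $M$ is bounded on $L^{(p/q)'}$, duality gives \eqref{W2}.
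\end{proof}

We end with the example announced in Remark \ref{rmk}. It is not used in the proofs above. Let $n\geq6$. Choose $2<q<n$ and $1<\eta<2$, define $p$ and $\tau$ by $\kappa(p,q)=1$ and $\kappa(\tau,\eta)=3$, and take $(\tau_1,\eta_1)=(\tau,\eta)$. Then $q<n<p<2d$. As $q\to n$ and $\eta\to1$,
\[
\tau\to\frac d2,\qquad\frac{\tau}{\eta p}\to\frac{d}{2n}>\frac2n,\qquad\frac1q+\frac1n\to\frac2n.
\]
So we can arrange that $\eta<\tau<p$, as required in \cite[Theorem 1.3]{D}, while \eqref{cond} fails. The latter means that $\nu:=p(1+n/q)<n\tau/\eta$.

Fix a nonzero smooth $\psi$ supported in the unit ball of $\R^n$. For $\lambda>0$ set
\[
\Pi(x)=\lambda\sum_{k\geq1}\rho_k\,\psi\Big(\frac{x-10ke_1-e_n}{\rho_k}\Big),\qquad\rho_k=\tfrac14k^{-1/\nu},\qquad F=\nabla\Pi,\qquad f=0.
\]
The cone $\varGamma(z)$ contains the support of the $k$th term if $|z-10ke_1|<\frac12$, and misses it if $|z-10ke_1|>2$. Consequently $\|x_n^3F\|_\infty\lesssim\lambda$ and
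\[
\|A_\eta F\|_\tau^\tau\approx\lambda^\tau\sum_k\rho_k^{n\tau/\eta}<\infty,\qquad
\|\Pi\|_{\Z_{p,q}}^p\approx\lambda^p\sum_k\rho_k^{\nu}=\infty,
\]
with constants depending on $\psi$. Thus $F$ is arbitrarily small in $\X_{\tau,\eta}$ for small $\lambda$. From \eqref{green} we get $\sum_j\partial_{y_j}\phi_j=0$ and $\dv_yg(x,\cdot)=-\delta_x$, so $\Psi(F,0)=\Pi$.

Suppose that $(u,\pi)\in\X_{p,q}\times\Z_{p,q}$ were a solution for these data. Since $p<2d$ and $q>2$, Lemma \ref{lem:emb} and \eqref{W2} give $u\in\X$. Then \eqref{bil2} and Theorem \ref{thm:lin} with zero force give $\Psi(0,u\otimes u)\in\Z_{p,q}$. Hence $\Pi=\pi-\Psi(0,u\otimes u)\in\Z_{p,q}$, a contradiction.

\end{document}
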